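\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\overline\partial}
\newcommand{\ddb}{i\partial\overline\partial}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}

\title[Yang-Mills systems down to the positivity threshold]
{Solving Demailly's Yang-Mills systems\\ down to the positivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

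\begin{document}

\begin{abstract}
Let $E$ be a holomorphic vector bundle with ample determinant on a projective manifold. Demailly attached a system of Hermitian-Yang-Mills type to each of the Griffiths, Nakano and dual Nakano positivity conditions for $E\otimes(\det E)^t$. He solved it for $t$ near an initial time, and asked whether it can be designed to remain solvable down to the positivity threshold. We prove that these systems are elliptic at every positively curved metric, and that suitable time independent data make them solvable, with invertible linearization, on any prescribed compact interval above the threshold. In the Griffiths and dual Nakano cases, time dependent data continue every initial metric over the whole interval above the threshold. In the Nakano case this last statement fails in all dimensions and ranks at least two, whatever the design of the system.
\end{abstract}

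\maketitle

\section{Introduction}

Let $X$ be a connected projective manifold of dimension $n$, and $E\to X$ a holomorphic vector bundle of rank $r$ with $\det E$ ample. For a smooth hermitian metric $h$ with Chern curvature $\Theta_h=i\nabla_h^2$ and for $t\in\bR$, we put
\begin{equation}
\omega_h=\tr_E\Theta_h,\qquad
\Theta_h^\circ=\Theta_h-\tfrac1r\,\omega_h\otimes\Id,\qquad
\theta_t(h)=\Theta_h+t\,\omega_h\otimes\Id .
\end{equation}
Thus $\theta_t(h)$ is the curvature of the formal bundle $E\otimes(\det E)^t$. Consider a hermitian tensor $\theta=i\sum c_{jkab}\,dz_j\wedge d\bar z_k\otimes e_a^*\otimes e_b$, written in an orthonormal frame. It is Nakano positive ($\theta>_N0$) if the matrix $(c_{jkab})_{(j,a),(k,b)}$ is positive definite, dual Nakano positive ($\theta>_{N^*}0$) if $(c_{jkba})_{(j,a),(k,b)}$ is, and Griffiths positive ($\theta>_G0$) if the $(1,1)$-form $\langle\theta v,v\rangle$ is positive for all $v\neq0$. The corresponding Monge-Amp\`ere functionals of Demailly [Dem22] are the volume forms with densities
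\begin{equation}\label{Phi}
\begin{gathered}
\Phi_N(\theta)=\det(c_{jkab})^{1/r},\qquad
\Phi_{N^*}(\theta)=\det(c_{jkba})^{1/r},\\
\Phi_G(\theta)=\Big(\int_{|v|=1}\big(\det\langle\theta v,v\rangle\big)^{-s}\,dv\Big)^{-1/s}.
\end{gathered}
\end{equation}
Here $dv$ is the invariant probability measure and $s\ge\max(1,r-1)$ is fixed. Up to a constant, $\Phi_G$ is the differentiable functional called $\Phi_{G,s}$ in [Dem22]. The letter $P$ stands for any of $N,N^*,G$.

\begin{definition}
A metric $h$ is $t$-admissible if $\theta_t(h)>_P0$. The threshold $\tau_P(E)$ is the infimum of the $t$ for which such a metric exists. Given a metric $H$, we denote by $\tau_P(E,H)$ the same infimum with $h$ restricted to the conformal class of $H$.
\end{definition}

Admissibility forces $t>-1/r$ and $\omega_h>0$, so it persists when $t$ increases. Clearly $\tau_P(E)=\inf_H\tau_P(E,H)$. In order to study these thresholds, Demailly introduced the systems
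\begin{equation}\label{gen}
\Phi_P(\theta_t(h))=\mathcal F\,\Big(\frac{\Omega}{\omega_h^n}\Big)^{\beta}\Omega,\qquad
\omega_h^{n-1}\wedge\Theta_h^\circ=\mathcal G\,\omega_h^n,
\end{equation}
where $\Omega$ is a volume form, $\beta\ge0$, and the scalar $\mathcal F>0$ and the trace free hermitian endomorphism $\mathcal G$ are functions of $(t,z,h,D_zh)$. His explicit model is
\begin{gather}
\Phi_P(\theta_t(h))=\Big(\frac{\det H}{\det h}\Big)^{\lambda}\Big(\frac{\Omega}{\omega_h^n}\Big)^{\beta}\Omega,\tag{YM}\\
\omega_h^{n-1}\wedge\Theta_h^\circ=-\varepsilon\,A\Big(\frac{\det h}{\det H},z\Big)\,\big(\log H^{-1}h\big)^\circ\,\omega_h^n,\tag{YM$^\circ$}
\end{gather}
with a reference metric $H$, constants $\lambda,\varepsilon>0$ and a smooth function $A>0$. By a \emph{regular branch} over an interval $I$ we mean a smooth family $(h_t)_{t\in I}$ of $t$-admissible solutions at which the linearized system is elliptic and invertible. By the implicit function theorem, it is the only $C^\infty$-continuous family of solutions through any of its members.

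The main theorem of [Dem22] (Theorems 1.15 and 3.25) gives a regular branch on a small interval around an initial time $t_0$, provided that $\beta$ exceeds a distortion constant of the metric and that $\lambda,\varepsilon$ are large. Question 1.16 there asks whether the systems can be designed so that the infimum $t_{\inf}$ of the times reached is $\tau_P(E)$, either for well chosen or for arbitrary initial data. It is also expected there that ellipticity and invertibility can be maintained on $[\tau_P(E)+\delta,t_0]$.

The global existence results known to us concern special situations. For the related system of [Dem21], Mandal [Man23] studied the vortex ansatz, Pingali [Pin23] treated sums of ample line bundles on curves, and Murakami [Mur25] treated all ample bundles on curves; see also [Pin21]. In arbitrary dimension, Pan [Pan25] solved the scalar equation (YM) alone, for $P=N$ and $\beta=0$, in the conformal class of an admissible metric. Our first result handles the coupled system, and removes the largeness conditions on $\beta$ and $\lambda$.

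\begin{theorem}\label{A}
Fix $P$, $\Omega$, $A$ and arbitrary constants $\beta\ge0$, $\lambda>0$.

{\rm(a)} Every system \eqref{gen} is elliptic at every $t$-admissible metric.

{\rm(b)} Let $H$ be any metric and $I\subset{}]\tau_P(E,H),+\infty[$ any compact interval. For all large $\varepsilon$, the system $(\mathrm{YM},\mathrm{YM}^\circ)$ has a regular branch over $I$. Given $M$, for all large $\varepsilon$ it has no other admissible solution with $t\in I$ and $\|h\|_{C^3}+\|h^{-1}\|_{C^3}\le M$.

In particular, for all $\delta>0$ and $t_0>\tau_P(E)+\delta$, a suitable choice of $H$ and $\varepsilon$ gives a regular branch over $[\tau_P(E)+\delta,t_0]$.
\end{theorem}

\begin{corollary}\label{Acor}
For each $P$, $\beta\ge0$ and $t_0>\tau_P(E)$, there is a single system \eqref{gen}, with $\mathcal F,\mathcal G$ depending only on $(z,h)$, which has a regular branch over $[t,t_0]$ for every $t\in{}]\tau_P(E),t_0[$. For this system $t_{\inf}=\tau_P(E)$.
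\end{corollary}

In the corollary, the branch depends on the time $t$ to be reached. The strongest form of Demailly's question asks for one branch over the whole range, starting from an arbitrary metric. The next two theorems say exactly for which $P$, $n$ and $r$ this is always possible.

\begin{theorem}\label{B}
Assume that $P=G$, or $P=N^*$, or $\min(n,r)=1$. Fix $\beta\ge0$, $\lambda>0$ and $A$, and let $h_{t_0}$ be any $t_0$-admissible metric. There are a volume form $\Omega$, a smooth function $\varepsilon(t)>0$ and a smooth family of reference metrics $H_t$ with $\det H_t=\det h_{t_0}$, such that $(\mathrm{YM},\mathrm{YM}^\circ)$ has a regular branch over the whole interval $]\tau_P(E),t_0]$ with initial value $h_{t_0}$.
\end{theorem}

\begin{theorem}\label{C}
Let $P=N$. For all $n\ge2$ and $r\ge2$ there are a pair $(X,E)$, times $t_0>t_1>\tau_N(E)$ and a $t_0$-admissible metric which is not the initial value of any $C^0$-continuous family $(h_t)_{t\in[t_1,t_0]}$ of $t$-admissible metrics. Hence no system \eqref{gen}, for any $\beta$, continues this metric to the time $t_1$.
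\end{theorem}

The reference metrics in our positive answers are built from admissible metrics, which exist by the definition of $\tau_P(E)$. We therefore obtain no algebraic formula for the thresholds. Recall in this respect that ampleness does not imply $\tau_G(E)<0$, by the counterexamples to Griffiths' conjecture in [DuX26] and [Ope26]. We leave open whether, for $P=N$, some well chosen initial metric always starts a single branch over $]\tau_N(E),t_0]$.

Section 2 solves the limiting problem $\varepsilon=+\infty$. In Section 3 we prove that the linearized system is invertible uniformly in large $\varepsilon$, and deduce the existence statements. Section 4 contains the proof of Theorem \ref{C}.

\section{Monge-Amp\`ere functionals in a conformal class}

Let $\Gamma$ be the open convex cone of $P$-positive tensors on $\bC^n\otimes\bC^r$, and put
\[
\Psi(\theta)=\log\Phi_P(\theta)+\beta\log\det(\tr_E\theta),\qquad\theta\in\Gamma .
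\]

\begin{lemma}\label{cone}
{\rm(a)} $\Psi$ is smooth and concave, and tends to $-\infty$ at every point of $\partial\Gamma$.

{\rm(b)} The differentials of $\log\Phi_P$ and $\Psi$ at any $\theta\in\Gamma$ are positive on $\overline\Gamma\smallsetminus\{0\}$.

{\rm(c)} For $a\in GL_n(\bC)$ we have $\Psi(a^*\theta)=\Psi(\theta)+(1+\beta)\log|\det a|^2$. In particular $d\Psi_\theta(\theta)=n(1+\beta)$.
\end{lemma}

\begin{proof}
For $P=N,N^*$ these are standard properties of $\log\det$. For $P=G$, the function $-s\log\Phi_G$ is the logarithm of an integral of log-convex functions, hence is convex. The differential of $\log\Phi_G$ is an average, with positive weights, of those of $\log\det\langle\theta v,v\rangle$. If $\theta\in\partial\Gamma$, the nonnegative function $\det\langle\theta v,v\rangle$ has a zero on $\mathbb P^{r-1}$, of order at least two when $r\ge2$. The integral in \eqref{Phi} then diverges, as in [Dem22, 2.10(f)], and Fatou's lemma gives the boundary behaviour. Property (c) is clear.
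\end{proof}

The case $P=N$, $\beta=0$ of the next statement is due to Pan [Pan25]. We estimate the complex Hessian directly, by the method of [Yau78] combined with a holomorphic change of frame in the spirit of [BeT76].

\begin{proposition}\label{conf}
If $t>\tau_P(E,H)$, there is a unique smooth function $\varphi$ such that $e^{-\varphi/r}H$ is $t$-admissible and solves {\rm(YM)}. It depends smoothly on $(t,H)$.
\end{proposition}

\begin{proof}
Choose an admissible metric $h_0$ conformal to $H$, and write the unknown as $e^{-\varphi/r}h_0$ during this proof. Put
\[
c=t+\tfrac1r,\quad R=\Theta_H^\circ,\quad\omega_0=\omega_{h_0},\quad\theta_0=\theta_t(h_0),\quad w=\omega_0+\ddb\varphi .
\]
In holomorphic coordinates and an orthonormal frame, the equation reads
\begin{equation}\label{scal}
\Psi(\theta)=\lambda\varphi+f,\qquad\theta=R+c\,w\otimes\Id,
\end{equation}
with $f$ given. For a real $(1,1)$-form $\gamma$ let $\cL(\gamma)=d\Psi_\theta(c\,\gamma\otimes\Id)$. By Lemma \ref{cone}(b) and the maximum principle, the linearization $\psi\mapsto\cL(\ddb\psi)-\lambda\psi$ is invertible, solutions are unique, and $\lambda|\varphi|\le\sup|f-\Psi(\theta_0)|$. We apply the continuity method along the segment from $\Psi(\theta_0)$ to $f$. It remains to bound the derivatives of $\varphi$.

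Let $K,B>0$ be constants to be chosen, and maximize $\log(w(\xi,\bar\xi)+K)-B\varphi$ over the $\omega_0$-unit tangent vectors $\xi$. Take normal coordinates for the K\"ahler metric $\omega_0$, such that the maximum is reached at the origin for $\xi=\partial/\partial z_1$. Set
\[
\Lambda=w_{1\bar1}(0),\qquad\alpha=-\frac{\partial w_{1\bar1}(0)}{\Lambda+K},\qquad
a(z_1)\zeta=\zeta+z_1\,\alpha(\zeta)\,\frac{\partial}{\partial z_1}.
\]
We differentiate along the $z_1$-axis at the origin. Since $dw=0$, we find
\begin{align*}
\partial_1\db_1(a^*w)&=\ddb w_{1\bar1}-(\Lambda+2K)\,i\alpha\wedge\bar\alpha\\
&=(\Lambda+K)\,\ddb\log(w_{1\bar1}+K)-K\,i\alpha\wedge\bar\alpha .
\end{align*}
The Cauchy-Schwarz inequality gives $\partial_1\db_1(a^*R)\le_Pc\,C_1(\omega_0+i\alpha\wedge\bar\alpha)\otimes\Id$, where $C_1>0$ depends only on the background data. We take $K=C_1$. As $\log|\det a|^2$ is harmonic and $\Psi$ is concave, Lemma \ref{cone} yields
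\begin{align*}
-C_2\le\partial_1\db_1(\lambda\varphi+f)&\le d\Psi_\theta\big(\partial_1\db_1(a^*\theta)\big)\\
&\le(\Lambda+K)\,\cL\big(\ddb\log(w_{1\bar1}+K)\big)+K\cL(\omega_0).
\end{align*}
By maximality, $\ddb\log(w_{1\bar1}+K)\le C_3\,\omega_0+B\,\ddb\varphi$ at the origin, where $C_3$ bounds the curvature of $\omega_0$. Since $\theta_0>_P0$, there is a fixed $c_0>0$ with
\[
\cL(\ddb\varphi)=d\Psi_\theta(\theta-\theta_0)\le n(1+\beta)-c_0\,\cL(\omega_0).
\]
With $B=(C_3+2)/c_0$, these inequalities bound $\cL(\omega_0)$ at the origin. Then $\cL(w)=n(1+\beta)-d\Psi_\theta(R)$ is bounded there as well, and concavity gives
\[
\Psi\big(c(\omega_0+w)\otimes\Id\big)\le\Psi(\theta)+\cL(\omega_0+w)-n(1+\beta)\le C_4 .
\]
This bounds $\det(\omega_0+w)$, hence $\Lambda$. Therefore $0<w\le C_5\,\omega_0$ on $X$.

By \eqref{scal} and Lemma \ref{cone}(a), $\theta$ now stays in a compact subset of $\Gamma$. On this set, $\Psi$ is the infimum of its tangent affine functions at the points of the set. So \eqref{scal} is a uniformly elliptic equation, concave in the real Hessian of $\varphi$ and Lipschitz in $z$. Its right hand side is bounded in $C^1$, because $\varphi$ and $\Delta_{\omega_0}\varphi$ are bounded. The estimate of Evans, Krylov and Caffarelli for such equations [CaC95, Theorems 6.6 and 8.1] bounds the second derivatives of $\varphi$ in a H\"older norm, and Schauder estimates give all higher bounds. Smooth dependence follows from the implicit function theorem.
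\end{proof}

\section{Hermitian-Yang-Mills equations with a large friction term}

Write $h=e^{-\varphi/r}He^S$, where $S$ is trace free and $H$-hermitian. Then $\omega_h=\omega_\varphi:=\omega_H+\ddb\varphi$, and the tensor $R(S)=e^{S/2}\Theta_h^\circ e^{-S/2}$ is $H$-hermitian and independent of $\varphi$. With $c=t+1/r$, the system $(\mathrm{YM},\mathrm{YM}^\circ)$ becomes
\begin{equation}\label{sys}
\cQ(\varphi,S)+\varepsilon\,(0,S)=0,
\end{equation}
where
\[
\cQ(\varphi,S)=\Big(\log\frac{\Phi_P(R(S)+c\,\omega_\varphi\otimes\Id)}{\Omega}
+\beta\log\frac{\omega_\varphi^n}{\Omega}-\lambda\varphi,\ \
\frac{\omega_\varphi^{n-1}\wedge R(S)}{A(e^{-\varphi},z)\,\omega_\varphi^n}\Big).
\]
The operator $\cQ$ does not involve $\varepsilon$. In [Dem22] the coupling terms in its symbol are estimated by their size. The following lemma rests on their sign instead.

\begin{lemma}\label{symb}
Let $\Sigma(\xi)$ be the principal symbol of $d\cQ$ at an admissible point $(\varphi,0)$. There is a constant $C$, uniform in compact families of data, such that
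\[
|\xi|^2|\psi|+(|\xi|^2+\varepsilon)|v|\le C\,\big|\Sigma(\xi)(\psi,v)+\varepsilon(0,v)\big|
\]
for all $\xi$, all $\varepsilon\ge0$ and all variations $(\psi,v)$ of $(\varphi,S)$. Moreover $d\cQ$ has index zero.
\end{lemma}

\begin{proof}
By homogeneity we may take $\xi=dz_1$, in coordinates that are $\omega_\varphi$-orthonormal at the given point. The second order parts of the variations of $\omega_\varphi$ and $R=R(S)$ are $\ddb\psi$ and $-\ddb v$. Let $\theta=R+c\,\omega_\varphi\otimes\Id$ and
\[
\ell(u)=(d\log\Phi_P)_\theta(i\,dz_1\wedge d\bar z_1\otimes u).
\]
By Lemma \ref{cone}(b), $\ell(u)>0$ whenever $u>0$. The variation of $\tr_\omega R$ is $\tr_\omega\dot R-\langle\dot\omega,R\rangle$. Hence, with $e=nA\varepsilon$, we have $\Sigma(\xi)(\psi,v)+\varepsilon(0,v)=(f_1,f_2/nA)$, where
\[
f_1=\ell(v-c\psi\,\Id)-\beta\psi,\qquad f_2=(1+e)\,v+\psi\,R_{1\bar1}.
\]
Eliminating $v$, we get
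\begin{equation}\label{schur}
\Big[\beta+\ell\Big(c\,\Id+\frac{R_{1\bar1}}{1+e}\Big)\Big]\psi=\frac{\ell(f_2)}{1+e}-f_1 .
\end{equation}
The argument of $\ell$ on the left is a convex combination of $c\,\Id$ and $\theta_{1\bar1}$, and both are positive definite. So the bracket has a positive lower bound independent of $e\ge0$. This bounds $|\psi|$, and then $(1+e)|v|$.

The symbol remains invertible, for the same reason, if $R_{1\bar1}$ is multiplied in $f_2$ by a number in $[0,1]$. Thus $\Sigma$ is homotopic through elliptic symbols to a triangular one with real scalar diagonal blocks, and the index vanishes.
\end{proof}

We denote by $\|\cdot\|_k$ the norm of the $L^2$ Sobolev space $W^k$.

\begin{proposition}\label{pert}
Let $(t_p,H_p)$ depend smoothly on a parameter $p$ in a compact box, with $t_p>\tau_P(E,H_p)$, and let $\varphi_p$ be given by Proposition~$\ref{conf}$. Fix an integer $k>n$. There are $\rho,\varepsilon_0>0$ such that, for all $p$ and all $\varepsilon\ge\varepsilon_0$, the ball of center $(\varphi_p,0)$ and radius $\rho$ in $W^{k+2}$ has the following properties. It consists of admissible metrics, the linearization of \eqref{sys} is invertible at each of its points, and it contains exactly one solution of \eqref{sys}. This solution lies at distance $O(1/\varepsilon)$ from the center, is smooth, and depends smoothly on $p$.
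\end{proposition}

\begin{proof}
We identify the hermitian bundles $(E,H_p)$ by a smooth family of isometries. Let $L_\varepsilon$ be the linearization of \eqref{sys} at $(\varphi_p,0)$. For every integer $l\ge0$ and every $w=(\psi,v)$, we have
\begin{equation}\label{gard}
\|w\|_{l+2}+\varepsilon\|v\|_l\le C\big(\|L_\varepsilon w\|_l+\|w\|_{l+1}\big)
\end{equation}
with $C$ independent of $p$ and $\varepsilon\ge0$. Indeed, for frozen coefficients this follows from Lemma \ref{symb} and Plancherel's formula. The usual partition of unity argument then applies, as in the theory of elliptic problems with a parameter [AgV64]. Its error terms are independent of $\varepsilon$, since $w\mapsto\varepsilon(0,v)$ commutes with cut-offs and with derivatives in any local frame.

We claim that, for $\varepsilon$ large,
\begin{equation}\label{inv}
\|w\|_{l+2}\le C'\,\|L_\varepsilon w\|_l .
\end{equation}
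Otherwise there are $p_j\to p$, $\varepsilon_j\to\infty$ and $w_j$ with $\|w_j\|_{l+2}=1$ and $\|L_{\varepsilon_j}w_j\|_l\to0$. By \eqref{gard} and Rellich's lemma, a subsequence converges in $W^{l+1}$ to a nonzero limit of the form $(\psi,0)$. The first equation gives $\cL(\ddb\psi)=\lambda\psi$, so $\psi=0$, a contradiction. As the index is zero, $L_\varepsilon$ is invertible with uniformly bounded inverse.

We have $\cQ(\varphi_p,0)=(0,T)$ for some smooth $T$. Put $w_0=-(0,T)/\varepsilon$. Then
\[
-L_\varepsilon^{-1}(0,T)=w_0-L_\varepsilon^{-1}L_0w_0=O(1/\varepsilon)\quad\text{in }W^{k+2}.
\]
Since $k>n$, the operator $\cQ$ is a smooth map from a small ball of $W^{k+2}$ to $W^k$. The remainder $\mathcal R(w)=\cQ((\varphi_p,0)+w)-(0,T)-L_0w$ does not depend on $\varepsilon$, and $\|d\mathcal R_w\|\le C\|w\|_{k+2}$. Equation \eqref{sys} reads
\[
w=-L_\varepsilon^{-1}(0,T)-L_\varepsilon^{-1}\mathcal R(w).
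\]
For $\rho$ small and $\varepsilon$ large, the right hand side is a $\frac12$-contraction of the ball of radius $\rho$, and $L_\varepsilon+d\mathcal R_w$ is invertible on that ball. The fixed point is $O(1/\varepsilon)$. Its second derivatives are H\"older continuous, so elliptic regularity and the implicit function theorem give the last assertions.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{A}$]
The terms $\mathcal F,\mathcal G$ do not affect ellipticity, so (a) is Lemma \ref{symb} with $H=h$ and $\varepsilon=0$. The branch in (b) is given by Proposition \ref{pert} with $p=t\in I$.

Suppose that other admissible solutions $(\varphi_j,S_j)$, bounded by $M$, exist for some $\varepsilon_j\to\infty$ and $t_j\to t\in I$. By (YM) and Lemma \ref{cone}(a), their tensors $\theta$ stay in a compact subset of $\Gamma$. Then (YM$^\circ$) gives $S_j\to0$. By Ascoli's theorem and the uniqueness in Proposition \ref{conf}, $(\varphi_j,S_j)\to(\varphi_t,0)$ in $C^2$. The solutions on the branch have the same limit. The differences $w_j\ne0$ therefore satisfy $\|L_{\varepsilon_j}w_j\|_0=o(\|w_j\|_2)$, which contradicts \eqref{inv}.
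\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Acor}$]
Let $t_j$ decrease to $\tau_P(E)$. Theorem \ref{A} gives data $(H_j,\varepsilon_j)$ and regular branches $h^j_t$ over $[t_j,t_0]$. We may multiply $H_j$ and $h^j_t$ by the same constant. We can thus arrange that the values of $\log(\det h_t^j/\det H_1)$ lie in the interiors of disjoint compact intervals $J_j$ tending to $+\infty$. Now glue the right hand sides by a locally finite partition of unity $(\chi_j)$ in the variable $\log(\det h/\det H_1)$, with $\chi_j=1$ on $J_j$.
\end{proof}

For Theorem \ref{B} we use a classical convexity property (compare [Dem22, 2.10(a)]). If $\eta$ is a real $(1,1)$-form and $P=G$ or $N^*$, then
\begin{equation}\label{convex}
\{k^*\,;\ \Theta_k+\eta\otimes\Id>_P0\}\ \text{ is a convex cone of metrics on }E^*,
\end{equation}
and likewise with $\ge_P$. Indeed $k_1^*+k_2^*$ is induced by the diagonal embedding $E^*\subset E^*\oplus E^*$, and curvature decreases in the sense of Nakano on passing to a subbundle. When $\min(n,r)=1$ the three notions of positivity agree, so \eqref{convex} holds for all $P$.

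\begin{proof}[Proof of Theorem~$\ref{B}$]
Put $\omega_0=\omega_{h_{t_0}}$ and $\mathcal M_t=\{k\,;\,\Theta_k+t\,\omega_0\otimes\Id>_P0\}$. These sets increase with $t$. The conformal change $h\mapsto(\det h/\det h_{t_0})^t\,h$ is a bijection from the $t$-admissible metrics onto $\mathcal M_t$. Choose $t_0>t_1>\cdots\to\tau_P(E)$ and $k^{(j)}\in\mathcal M_{t_j}$ for $j\ge1$, with $k^{(1)}=h_{t_0}$. Let $(\chi_j)_{j\ge1}$ be a partition of unity subordinate to the intervals $]t_1,t_0]$ and $]t_j,t_{j-2}[$, $j\ge2$. By \eqref{convex}, the dual of $\sum\chi_j(t)\,k^{(j)*}$ lies in $\mathcal M_t$. Rescaling it conformally, we get a smooth family $k_t$ with
\[
k_{t_0}=h_{t_0},\qquad\det k_t=\det h_{t_0},\qquad t>\tau_P(E,k_t).
\]

Choose $\Omega$ so that $h=H=h_{t_0}$ solves (YM) at time $t_0$. Let $h_t=e^{-\varphi_t/r}k_t$ be the solution of (YM) given by Proposition \ref{conf} for $H=k_t$. By uniqueness, $\varphi_{t_0}=0$. Set
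\[
T_t=\frac{\omega_{h_t}^{n-1}\wedge\Theta^\circ_{h_t}}{A(e^{-\varphi_t},z)\,\omega_{h_t}^n},\qquad H_{t,a}=k_t\,e^{aT_t}.
\]
Then $\det H_{t,a}=\det h_{t_0}$. For $H=H_{t,1/\varepsilon}$, the metric $h_t$ has coordinates $(\varphi_t,-T_t/\varepsilon)$ and solves both equations exactly.

Apply Proposition \ref{pert} to $p=(t,a)\in[t_j,t_0]\times[0,a_j]$, with $a_j>0$ small. The point $(\varphi_t,-T_t/\varepsilon)$ is at distance $O(1/\varepsilon)$ from the center of the ball attached to $p=(t,1/\varepsilon)$. Hence there is $\varepsilon_j$ such that the linearization at $h_t$ is invertible for $t\in[t_j,t_0]$ and $\varepsilon\ge\varepsilon_j$. It remains to take a smooth function $\varepsilon(t)$ exceeding $\varepsilon_j$ on $[t_j,t_{j-1}]$ for each $j$, and $H_t=H_{t,1/\varepsilon(t)}$.
\end{proof}

\begin{remark}
When $\inf A>0$, the loss $\delta$ in Theorem \ref{A} cannot be avoided with fixed $H$ and $\varepsilon$. Let $0\to L\to E\to L\to0$ be a nonsplit extension on an elliptic curve, with $\deg L>0$. Rescaling the extension class shows that $\tau_P(E)=-\frac12$. Admissibility and (YM$^\circ$) bound $S$ uniformly for $t\le t_0$. The second fundamental form of the subbundle represents the extension class, so its squared $L^2$ norm is at least some $c_0>0$. Integrating the positivity condition on the quotient gives $2\pi(1+2t)\deg L>c_0$. Thus $t_{\inf}>\tau_P(E)$.
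\end{remark}

\section{An obstruction in the case of Nakano positivity}

We construct a bundle on a product of two curves which can be made positive in two ways. One of them stops working before the threshold, and a Bochner inequality forbids any passage to the other. We put $m=r-1\ge1$.

Let $Y_1$ be an elliptic curve with a flat coordinate $z_1$ such that $\omega_1=i\,dz_1\wedge d\bar z_1$ has mass $2\pi$. Let $\mu:Y_2\to Y_1$ be a double cover of genus $2$, and $X=Y_1\times Y_2$. We set
\[
\sigma=\mu^*dz_1,\qquad\omega_2=i\sigma\wedge\bar\sigma,\qquad\gamma=i(dz_1\wedge\bar\sigma+\sigma\wedge d\bar z_1).
\]
The form $\omega_2$ has mass $4\pi$ on $Y_2$, and we fix a K\"ahler form $\kappa$ on $Y_2$ in its class. Since $\omega_1+\omega_2+\gamma$ is the pull-back of $\omega_1$ by $z_1+\mu(z_2)$, the form $\gamma$ is the curvature of a line bundle. Replacing a small multiple of $\omega_2$ by the same multiple of $\kappa$, we see that
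\begin{equation}\label{kahler}
x\,\omega_1+y\,\omega_2-\delta\gamma\ \text{ lies in a K\"ahler class if }x>0,\ xy>\delta^2 .
\end{equation}

On a curve, a nonsplit extension of a stable bundle of degree $1$ by $\cO$ is stable, because a proper subbundle of positive degree would map isomorphically onto the quotient. By [NaS65] and a conformal change, a stable bundle has a metric of curvature $\vartheta\otimes\Id$, for any $(1,1)$-form $\vartheta$ of mass $2\pi$ times the slope.

On $Y_1$ we take Atiyah's bundles [Ati57]: $F_1=\cO([0])$ with its canonical section $s$, and the nonsplit extensions $0\to\cO\xrightarrow{s}F_j\to F_{j-1}\to0$. The bundle $F=F_m$ is stable of rank $m$ and degree $1$, with $H^0(F)=\bC s$ and $H^1(F)=0$. On $Y_2$ we take a line bundle $Q$ of degree $1$ with $H^0(Q)=0$, and a $Q^*$-valued $(0,1)$-form $b$ with nonzero Dolbeault class, vanishing near the zeros of $\sigma$. It defines a stable extension $0\to\cO\to V\to Q\to0$. Let $E_\varrho$ be the smooth bundle $F\oplus Q$ on $X$ with the holomorphic structure
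\[
\db(f,q)=(\db f+\varrho\,b(q)\,s,\ \db q),
\]
and let $E=E_1$. For $\varrho>0$, the map $(f,q)\mapsto(f,\varrho q)$ is an isomorphism $E_\varrho\to E$.

Fix background metrics on $F$ and $Q$, and the volume form $dV=\omega_1\wedge\kappa$. For a metric $k$ on $F\oplus Q$, let $g_F,g_Q$ be the restrictions of the dual metric $g=k^*$ to $F^*,Q^*$. We call $k$ \emph{normalized} if $\int\tr g_F\,dV=\int g_Q\,dV=1$. For a metric $k$ on $E$ we put
\[
\varrho(k)=\Big(\int_Xg_Q\,dV\Big/\int_X\tr g_F\,dV\Big)^{1/2}.
\]
Then a constant multiple of $k$ corresponds to a normalized metric on $E_{\varrho(k)}$. For small $\delta>0$, let
\[
\eta=\delta^2(6\,\omega_1+m\,\omega_2)-\delta\gamma,\qquad
\alpha=\tfrac1r(\omega_1+\tfrac12\omega_2)+\eta,\qquad\eta'=\eta-r\delta^2\alpha .
\]
The form $\alpha$ is semipositive and lies in a K\"ahler class. Moreover, as $\delta\to0$,
\begin{equation}\label{etap}
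\eta'=\delta'^2(a_1\omega_1+a_2\omega_2)-\delta'\gamma,\qquad\delta'/\delta\to1,\quad(a_1,a_2)\to(5,m-\tfrac12).
\end{equation}
We say that $k$ is \emph{$\eta$-positive} if $\Theta_k+\eta\otimes\Id>_N0$, and similarly for other forms. The existence of such a metric depends only on the cohomology class of the form.

\begin{proposition}\label{wall}
There is $c>0$ such that the following holds for all small $\delta$.

{\rm(a)} $E$ has an $\eta$-positive metric with $\varrho(k)<c\delta$, and it has an $\eta'$-positive metric.

{\rm(b)} Every $\eta'$-positive metric satisfies $\varrho(k)>c\delta$.

{\rm(c)} No $\eta$-positive metric satisfies $\varrho(k)=c\delta$.
\end{proposition}

\begin{proof}[Proof of {\rm(a)}, for any $c>0$]
By \eqref{kahler}, $\frac1m\omega_1+\eta$ and $\frac12\omega_2+\eta$ lie in K\"ahler classes. So $E_0=F\oplus Q$ has an $\eta$-positive metric. The same metric is $\eta$-positive on $E_\varrho$ for small $\varrho$, and this gives metrics on $E$ with $\varrho(k)\to0$.

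If $m\ge2$, there is also an exact sequence $0\to V\to E\to F_{m-1}\to0$. By \eqref{kahler} and \eqref{etap}, $\frac14\omega_2+\eta'$ and $\frac1{m-1}\omega_1+\eta'$ lie in K\"ahler classes. So $V\oplus F_{m-1}$ has an $\eta'$-positive metric, and rescaling this extension gives one on $E$.

If $m=1$, the section $s$ identifies $E$ with $V$ outside $\{0\}\times Y_2$, and we use a gluing argument. Put
\[
\epsilon=\tfrac14a_2\delta'^2,\qquad\eta''=4\delta'^2\omega_1+3\epsilon\kappa-\delta'\gamma .
\]
Then $\eta'$ is cohomologous to $\eta''+(a_1-4)\delta'^2\omega_1+\epsilon\kappa$, and $a_1>4$. It therefore suffices to find metrics $k$, and forms $\vartheta$ on $Y_1$ of arbitrarily small mass, such that $\Theta_k+(\eta''+\vartheta)\otimes\Id\ge_N0$. Let $k_1$ be a metric on $V$ of curvature $\frac14\omega_2\otimes\Id$, and note that $\frac14\omega_2+\eta''\ge0$.

Near $0\in Y_1$ we use the coordinate $w=z_1/a$, with $a>0$ small. Let $\phi(w)$ be smooth, subharmonic and equal to $\log|w|^2$ for $|w|\ge\frac12$. Give the frame $s/w$ of $F$ the squared norm $e^{-\phi}$, and let $k_Q$ be a positively curved metric on $Q$. Over $|w|\le1$ we take $k=e^{-\phi}\oplus\varrho^{-2}k_Q$. In the coordinate $w$ this model is independent of $a$, and it is an $O(\varrho)$ perturbation of a semipositive direct sum. Hence
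\[
\Theta_k\ge_N-C\varrho\,(i\,dw\wedge d\bar w+\kappa)\otimes\Id .
\]
Take $\varrho$ with $C\varrho\le\epsilon$. For $|w|\ge\frac12$, $k$ is the pull-back of a metric $k_0$ on $V$ of curvature at least $-\epsilon\kappa$. By \eqref{convex}, the metrics $k_x=((1-x)k_0^*+xk_1^*)^*$ obey the same bound.

Over $1\le|w|^2\le e^R$ we take $k=k_x$ with $x=\chi(R^{-1}\log|w|^2)$, where $\chi:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. In the coordinates $(\log w,z_2)$, the first diagonal block of the curvature is $O(R^{-2})$ and the mixed blocks are $O(R^{-1})$. Thus
\[
\Theta_k\ge_N-\big(2\epsilon\kappa+C'R^{-2}|w|^{-2}\,i\,dw\wedge d\bar w\big)\otimes\Id,
\]
with $C'$ independent of $R$ and $a$. Over the rest of $Y_1$ we take $k=k_1$. On the disc $|w|^2\le e^R$ we also use an inequality $\delta'\gamma\le\epsilon\kappa+C''\omega_1$. Altogether, $\vartheta$ only has to dominate a piecewise smooth form of mass $2\pi(C\varrho+C'/R+C''a^2e^R)$. This is as small as we wish if we choose $\varrho$, then $R$, then $a$.
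\end{proof}

The proofs of (b) and (c) rely on the following compactness property.

\begin{lemma}\label{limit}
Let $\delta_j,\varrho_j\to0$ and $(a_{1j},a_{2j})\to(a_1,a_2)$, with $a_1,a_2>0$. Let $k_j$ be a normalized $\eta_j$-positive metric on $E_{\varrho_j}$, where $\eta_j=\delta_j^2(a_{1j}\omega_1+a_{2j}\omega_2)-\delta_j\gamma$.

{\rm(i)} The dual metrics $g_j$ are uniformly bounded, and a subsequence converges almost everywhere to a semidefinite form $g=g_F(z_1)\oplus g_Q(z_2)$.

{\rm(ii)} If $\varrho_j/\delta_j\to0$, then $a_2\ge m$. If in addition $(a_1,a_2)=(6,m)$, then $k_j$ is bounded in $L^{4/3}$ along this subsequence.
\end{lemma}

\begin{proof}
(i) Locally $b=\db b_0$, and $(f,q)\mapsto(f+\varrho\,b_0(q)s,q)$ is a holomorphic isomorphism $E_\varrho\to E_0$ tending to the identity. Let $\phi_j\to0$ be local potentials of $\eta_j$. For a local holomorphic section $\xi$ of the dual bundle, $|\xi|_{g_j}^2e^{\phi_j}$ is plurisubharmonic and bounded in $L^1_{\rm loc}$. These functions are therefore locally bounded and precompact in $L^1_{\rm loc}$. By polarization, we get the uniform bound and a limit $g$ for which $|\xi|_g^2$ is plurisubharmonic whenever $\xi$ is a holomorphic section of $E_0^*$. The normalization passes to the limit.

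Let $\xi$ and $\xi'$ be local holomorphic sections of $F^*\to Y_1$ and $Q^*\to Y_2$. By the maximum principle on the compact fibers, $|\xi|_g^2$ depends only on $z_1$ and $|\xi'|_g^2$ only on $z_2$. As $\partial_2\db_2|\xi+x\xi'|^2_g\ge0$ for all $x\in\bC$, we get $\partial_2\db_2\,g(\xi',\xi)=0$. Applying this to $z_2\xi'$ as well gives $\db_2\,g(\xi',\xi)=0$. So $g(\cdot,\xi)|_{Q^*}$ is a section of $Q$ which is holomorphic in $z_2$, and it vanishes because $H^0(Q)=0$.

(ii) We drop the index $j$. Let $Z$ be the meromorphic vector field with $dz_1(Z)=1$ and $\sigma(Z)=\tau$, where $\tau>0$ is a constant. For a function $u$ we have
\begin{equation}\label{ZZ}
(Z\bar Zu)\,\omega_1\wedge\omega_2=\ddb u\wedge(\omega_2+\tau^2\omega_1-\tau\gamma),
\end{equation}
so the poles of $Z$ do not obstruct integration by parts. If a metric on $E_\varrho^*$ has seminegative curvature in the direction $Z$, then every smooth section $\xi$ satisfies, with $\zeta=\nabla_{\bar Z}\xi$,
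\begin{equation}\label{leaf}
Z\bar Z|\xi|^2\ge2\operatorname{Re}Z\langle\zeta,\xi\rangle-|\zeta|^2 .
\end{equation}
Indeed, the difference of the two sides is $|\nabla_Z\xi|^2-\langle[\nabla_Z,\nabla_{\bar Z}]\xi,\xi\rangle$.

The value of $\eta_j$ on $Z$ is $\delta^2a_1+\delta^2a_2\tau^2-2\delta\tau$. For $\tau=1/(a_2\delta)$ it equals $-d$, where $d=1/a_2-a_1\delta^2$, so \eqref{leaf} applies to $g_je^{-d|z_1|^2}$. Take a local holomorphic section $\xi$ of $F^*\to Y_1$, viewed as a smooth section of $E_\varrho^*$. Then $\zeta=-\tau\varrho\,\xi(s)\,b/\bar\sigma$ vanishes near the poles of $Z$ and tends uniformly to $0$. Integrate \eqref{leaf} against $\chi(z_1)\,\omega_1\wedge\omega_2$, where $\chi\ge0$ is a test function. The right hand side tends to $0$, because $Z\chi$ does not depend on $\tau$. By \eqref{ZZ}, we conclude that
\[
|\xi|^2_{g_F}\,e^{-|z_1|^2/a_2}\quad\text{is subharmonic.}
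\]
Next take $\tau=a_1\delta$, for which the value of $\eta_j$ on $Z$ is $-\tau^2(1/a_1-a_2\delta^2)$. Holomorphic sections $\xi'$ of $Q^*$ are holomorphic in $E_\varrho^*$, so now $\zeta=0$. With test functions $\chi(z_2)$ and a local potential $\phi$ of $\omega_2$, we find that $|\xi'|^2_{g_Q}e^{-\phi/a_1}$ is subharmonic. Both functions are in fact log-subharmonic, since $\xi$ and $\xi'$ can be multiplied by exponentials of holomorphic functions.

Suppose that $e:=1/a_2-1/m\ge0$. Let $g_0$ be a metric on $F^*$ of curvature $-\frac1m\omega_1\otimes\Id$, so that $g_0e^{-|z_1|^2/m}$ is locally flat. For a parallel section $\xi$ of this flat metric, $u_\xi=|\xi|^2_{g_F}e^{-|z_1|^2/m}$ is log-subharmonic and satisfies $\partial_1\db_1u_\xi\ge e\,u_\xi$. The sum of the $u_\xi$ over an orthonormal frame is the global nonzero function $\tr_{g_0}g_F$. Integration over $Y_1$ shows that $e=0$ and that each $u_\xi$ is harmonic. This proves $a_2\ge m$. A harmonic log-subharmonic function is constant, so for $a_2=m$ the form $g_F$ is parallel. By stability, it is then a positive multiple of $g_0$.

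Finally let $(a_1,a_2)=(6,m)$. The curvature measure $\ddb\log|\xi'|^2_{g_Q}$, computed with local frames $\xi'$, has mass $2\pi$. It dominates $\omega_2/6$, which has mass $2\pi/3$. Its atoms thus have mass at most $4\pi/3$, and $(\det g)^{-p}$ is integrable for $p<3/2$. The functions $\log\det g_j$ are uniformly quasi-plurisubharmonic and converge almost everywhere, hence in $L^1_{\rm loc}$. We now use the theorem of Demailly and Koll\'ar [DeK01, Theorem 0.2]: if plurisubharmonic functions $u_j$ tend to $u$ in $L^1_{\rm loc}$ and $e^{-p'u}\in L^1_{\rm loc}$, then $e^{-pu_j}\to e^{-pu}$ in $L^1_{\rm loc}$ for $0<p<p'$. It bounds $1/\det g_j$ in $L^{4/3}$, and $k_j\le C/\det g_j$ by (i).
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{wall}${\rm(b)}, and choice of $c$]
Arguing by contradiction with Lemma \ref{limit}, we find $c,C>0$ with two properties, valid for all small $\delta$. First, no $\eta'$-positive metric has $\varrho(k)\le c\delta$, because $a_2\to m-\frac12<m$ in \eqref{etap}. This is (b). Second, every normalized $\eta$-positive metric on $E_\varrho$ with $0<\varrho\le c\delta$ satisfies
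\begin{equation}\label{bounds}
k\ge C^{-1},\qquad\|k\|_{L^{4/3}}\le C
\end{equation}
with respect to the background metric.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{wall}${\rm(c)}]
Suppose that normalized $\eta$-positive metrics $k$ exist on $E_\varrho$, with $\varrho=c\delta$, for a sequence $\delta\to0$. By Lemma \ref{limit}(i) and \eqref{bounds}, we may assume that $k\to k_\infty$ almost everywhere and in $L^1$, where $k_\infty$ satisfies \eqref{bounds}. We write $\|\cdot\|_k$ for the $L^2$ norms defined by $k$, $\omega_1$, $\kappa$ and $dV$, and omit the index for the background metric. We shall apply the Bochner formula to a harmonic $(2,1)$-form, as in [Tak95], but for the collapsing K\"ahler metric
\[
\omega=\omega_1+K\varrho^2\kappa .
\]
The constant $K\ge1$ is independent of $\delta$ and will be chosen in Step 3.

\smallskip\noindent
\emph{Step 1: the harmonic form.} Since $H^1(F)=0$, there is $U_0\in C^\infty(Y_1,F)$ with $\partial U_0/\partial\bar z_1=s$. By Serre duality, there are $q\in H^0(K_{Y_2}\otimes Q)$ and a $(1,0)$-form $w_0$ on $Y_2$ with $\db w_0+b\wedge q=-i\kappa$. The $E_\varrho$-valued form $W_0=(\varrho\,w_0s,q)$ satisfies $\db W_0=-i\varrho\kappa s$. For $u_0=U_0\,dz_1+K\varrho W_0$ we get $\db u_0=is(\omega_1-K\varrho^2\kappa)$, so $\omega\wedge u_0$ is $\db$-closed. Write its harmonic representative as
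\[
\omega\wedge u,\qquad u=U\,dz_1+K\varrho\,W,
\]
where $U$ and $W$ are sections of $E_\varrho$ and $K_{Y_2}\otimes E_\varrho$ over $X$. By minimality, $\|U\|_k^2+K\|W\|_k^2\le\|U_0\|_k^2+K\|W_0\|_k^2$, which stays bounded. The harmonic form is orthogonal to $\db(dz_1\wedge W_0)$ and to $\db(f\,dz_1\wedge\sigma)$ for $f\in C^\infty(Y_1,F)$. Using $H^1(F)=0$ again, we obtain
\begin{equation}\label{orth}
\lla U,s\rra_k=0,\qquad\lla W,f\sigma\rra_k=0\quad\text{for all }f\in C^\infty(Y_1,F).
\end{equation}
The Bochner-Kodaira-Nakano identity $\Delta''=\Delta'+[\Theta_k,\Lambda]$, the relation $D'^*(\omega\wedge u)=-i\db u$ and the $\eta$-positivity of $k$ give
\[
\int_X|\db u|^2_{\omega,k}\,dV\le\int_X\big\langle[\eta,\Lambda]\,\omega\wedge u,\ \omega\wedge u\big\rangle_{\omega,k}\,dV .
\]
We expand both sides in an $\omega$-orthonormal coframe and drop the term in $\db_2W$. Since $\varrho=c\delta$, this yields
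\begin{multline}\label{boch}
\|\db_1U\|_k^2+K\|\db_1W\|_k^2+\frac1{K\varrho^2}\|\db_2U\|_k^2\\
\le\frac m{Kc^2}\|U\sigma\|_k^2+6K\delta^2\|W\|_k^2+\frac2c\,\big|\lla U\sigma,W\rra_k\big| .
\end{multline}
The right hand side is bounded. Passing to a subsequence, we may assume that $U,W$ converge weakly in $L^2$ to $U_\infty,W_\infty$. Then $\db_2U_\infty=0$ in $F\oplus Q$, and $\db_1U_\infty\in L^2$. As $H^0(Q)=0$, the limit $U_\infty$ is a section of $F$ over $Y_1$ with one derivative in $L^2$. In particular it lies in $L^8$.

\smallskip\noindent
\emph{Step 2: $k^{1/2}U\to k_\infty^{1/2}U_\infty$ strongly in $L^2$.} Cover $X$ by coordinate balls of small radius $\rho$, with overlap bounded independently of $\rho$, so that the balls of half the radius still cover $X$. On each ball, $k\,e^{-(1+\rho^{-2})|z|^2}$ is uniformly comparable to $k$ and has Nakano curvature at least $\rho^{-2}\,\ddb|z|^2$. H\"ormander's estimate [DemB, Chapter VIII] therefore gives a holomorphic section $U'$ on the ball with
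\[
\|U-U'\|_k\le C\rho\,\|\db U\|_k,
\]
the norms being taken over the ball. For fixed $\rho$, the sections $U'$ are bounded in $L^2$, hence precompact in $C^0$ on the half ball. Also $k^{1/2}\to k_\infty^{1/2}$ in $L^2$. By a partition of unity and \eqref{boch}, the sequence $k^{1/2}U$ lies within $O(\rho)$ of a precompact subset of $L^2(X)$. As $\rho$ is arbitrary, it is precompact. Its limit in the sense of distributions is $k_\infty^{1/2}U_\infty$, which proves the claim.

\smallskip\noindent
\emph{Step 3: $U_\infty=0$ and $\db_1W_\infty=0$.} For $f\in C^\infty(Y_1,F)$, \eqref{orth} gives $|\lla U\sigma,W\rra_k|\le C\|U-f\|_k\|W\|_k$. By Step 2, \eqref{bounds} and H\"older's inequality,
\[
\|U-f\|_k\to\|U_\infty-f\|_{k_\infty}\le C\|U_\infty-f\|_{L^8},
\]
which can be made arbitrarily small. So the last term of \eqref{boch} tends to $0$. By Step 2 we also have $\lla U_\infty,s\rra_{k_\infty}=0$. Since $H^0(F)=\bC s$, the Sobolev inequality on $Y_1$ gives
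\[
\|U_\infty\|_{k_\infty}\le C\inf_{x\in\bC}\|U_\infty-xs\|_{L^8}\le C'\|\db_1U_\infty\| .
\]
In the limit, \eqref{boch} thus becomes
\[
\|\db_1U_\infty\|^2+K\|\db_1W_\infty\|^2\le\frac{C''}K\,\|\db_1U_\infty\|^2,
\]
with $C''$ independent of $K$. The claim follows if we take $K>C''$.

\smallskip\noindent
\emph{Step 4: conclusion.} The sections $s$ and $U_0$ are linearly independent over $\bC$. Choose $\zeta\in C^\infty(Y_1,F^*)$ with $\int\zeta(s)\,\omega_1=0$ and $\int\zeta(U_0)\,\omega_1\ne0$. Let $\psi$ be the function on $Y_1$ with $\partial\psi/\partial\bar z_1=\zeta(s)$ and $\int\psi\,\omega_1=0$. The $E_\varrho^*$-valued form $\zeta\,d\bar z_1-\varrho\psi b$ is $\db$-closed. Its Serre pairing with $\omega\wedge u$, divided by $K\varrho^2$, is
\[
J(U,W)=-i\int_X\zeta(U)\,dV-\int_X\psi\,\omega_1\wedge W\wedge b .
\]
This depends only on the cohomology class, so $J(U,W)=J(U_0,W_0)=-i\int\zeta(U_0)\,dV$, a fixed nonzero number. On the other hand, $U_\infty=0$ and the $Q$-component of $W_\infty$ is independent of $z_1$, so $J(U_\infty,W_\infty)=0$. This contradicts the weak convergence.
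\end{proof}

\begin{proof}[Proof of Theorem~$\ref{C}$]
Take $\delta=1/\nu$, where $\nu\equiv1\pmod r$ is large. The form
\[
\nu^2\alpha-\tfrac1r(\omega_1+\tfrac12\omega_2)=\tfrac{\nu^2-1}r(\omega_1+\tfrac12\omega_2)+6\,\omega_1+m\,\omega_2-\nu\gamma
\]
is the curvature of a hermitian line bundle $(L,h_L)$. The determinant of $E\otimes L$ carries a metric $D$ of curvature $r\nu^2\alpha$, so it is ample. For $t>-1/r$, the formula $k=(\det h/D)^t\,h\otimes h_L^{-1}$ defines a bijection between metrics on $E\otimes L$ and metrics on $E$, and
\[
\theta_t(h)=\Theta_k+\eta_t\otimes\Id,\qquad\eta_t=\eta+\big((1+rt)\nu^2-1\big)\alpha .
\]
Define $t_0>t_1$ by $\eta_{t_0}=\eta$ and $\eta_{t_1}=\eta'$. By Proposition \ref{wall}(a) and the openness of positivity, $t_1>\tau_N(E\otimes L)$. Let $h_{t_0}$ correspond to an $\eta$-positive metric with $\varrho(k)<c\delta$.

A continuous family of admissible metrics over $[t_1,t_0]$ starting from $h_{t_0}$ would give a continuous family $k_t$ of $\eta_t$-positive metrics. These are all $\eta$-positive, since $\eta_t\le\eta$. By (b) we have $\varrho(k_{t_1})>c\delta$. Hence $\varrho(k_t)=c\delta$ for some $t$, contradicting (c). This proves the theorem for $n=2$.

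For $n>2$ we use $(E\otimes L)\boxtimes\cO(1)$ on $X\times\mathbb P^{n-2}$. Tensoring with the Fubini-Study metric and restricting to a slice $X\times\{\mathrm{pt}\}$ both preserve $t$-admissibility, so the same times $t_0,t_1$ work.
\end{proof}

\end{document}
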